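# The ℚ-factoriality defect without projectivity, and in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jung and Saito proved that a normal complex projective variety $X$ with $R^1\pi_*\mathcal O=0$ satisfies $\sigma(X)\le h^{2n-2}(X)-h^2(X)$, with equality if also $R^2\pi_*\mathcal O=0$. We prove both statements for varieties that need not be proper or quasi-projective. We refine the inequality to an injection of abelian groups, and we determine exactly when this injection holds étale-locally. The condition is strictly weaker than $R^1\pi_*\mathcal O=0$. In characteristic $p$ we prove the inequality under a purely topological hypothesis. Over $\overline{\mathbb F}_p$ the underlying $\ell$-adic injection holds for every normal variety.

## 1. Introduction

A *variety* is an integral separated scheme of finite type over an algebraically closed field $k$. Throughout, $X$ is a normal variety of dimension $n\ge2$, with singular locus $\Sigma$ and smooth locus $j:U\hookrightarrow X$. Thus $\operatorname{Cl}(X)=\operatorname{Pic}(U)$. The *ℚ-factoriality defect* is
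$$\sigma(X)=\operatorname{rank}\ \operatorname{Cl}(X)/\operatorname{Pic}(X).$$
When $k=\mathbb C$, we fix a projective resolution $\pi:Y\to X$ that is an isomorphism over $U$, and write $F_x=\pi^{-1}(x)_{\rm red}$.

### Previous results

Let $X$ be complex and **projective**.

* Namikawa and Steenbrink [NS] proved $\sigma(X)=h^4(X)-h^2(X)$ for a class of threefolds with isolated rational singularities.
* Park and Popa [PP, Theorem A] proved that $\sigma(X)$ is finite if and only if $h^1(X)=h^{2n-1}(X)$. In that case they express $\sigma(X)$ through Hodge classes in $IH^2(X)$ and the kernel of $H^2(X,\mathbb Q)\to H^2(X,\mathcal O_X)$. For rational singularities they obtain $\sigma(X)=h^{2n-2}(X)-h^2(X)$.
* Jung and Saito [JS, Theorem 1] proved $\sigma(X)\le h^{2n-2}(X)-h^2(X)$ when $R^1\pi_*\mathcal O_Y=0$, with equality when also $R^2\pi_*\mathcal O_Y=0$.

Two older results are related. Kollár and Mori [KM92, §12.1] gave a cohomological criterion for ℚ-factoriality of varieties with rational singularities. By Artin's work [A62], normal surfaces over $\overline{\mathbb F}_p$ are ℚ-factorial.

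### Statement of results

Unless indicated, cohomology has coefficients in $\mathbb Q$ when $k=\mathbb C$, and in $\mathbb Q_\ell$ with $\ell\ne p$ in characteristic $p$. We omit Tate twists until §5. Put
$$\delta(X)=\dim H_c^{2n-2}(X)-\dim H^2(X),\qquad V(X)=\operatorname{coker}\big(H^2(X)\to H^2(U)\big).$$
Since $\dim\Sigma\le n-2$, Poincaré duality on $U$ gives $\dim H_c^{2n-i}(X)=b_i(U)$ for $i\le 2$. So $\delta(X)=b_2(U)-b_2(X)$. For proper $X$ this is the number $h^{2n-2}(X)-h^2(X)$ above.

Our first condition is topological.

**(T)** $H^2_\Sigma(X)=0$. Equivalently, $b_1(X)=b_1(U)$ and $H^2(X)\to H^2(U)$ is injective.

Under (T) we have $\delta(X)=\dim V(X)$.

Over $\mathbb C$, let $\mathcal N=\mathcal H^1(\underline\Omega^0_X)$, where $\underline\Omega^0_X$ is the zeroth Du Bois complex. Our second condition is automatic for Du Bois singularities.

**(D)** $\Gamma(X^{\rm an},\mathcal N^{\rm an})=0$.

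The first Chern class on $U$ induces
$$c:\operatorname{Cl}(X)/\operatorname{Pic}(X)\longrightarrow\operatorname{coker}\big(H^2(X,\mathbb Z)\to H^2(U,\mathbb Z)\big).$$
The space $V(X)$ is a mixed Hodge structure, and we put $\operatorname{Hdg}V(X)=\operatorname{Hom}_{\rm MHS}(\mathbb Q(-1),V(X))$. For a smooth compactification $\overline Y$ of $Y$, let $q(X)$ be the rank of the restriction map
$$H^0(\overline Y,\Omega^2)\to\prod_{x\in X}H^0\big((F_x)_{\rm reg},\Omega^2\big).$$

**Theorem A.** *Let $X$ be any normal complex variety.*

1. *The image of $c\otimes\mathbb Q$ is $\operatorname{Hdg}V(X)$. The defect $\sigma(X)$ is finite if and only if $b_1(X)=b_1(U)$.*
2. *If* (T) *and* (D) *hold, then $c$ is injective. Hence*
$$\sigma(X)=\dim\operatorname{Hdg}V(X)\le\delta(X),$$
*with equality if and only if $V(X)$ is of type $(1,1)$. Both conditions hold if $R^1\pi_*\mathcal O_Y$ has no nonzero global analytic section.*
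3. *If $R^1\pi_*\mathcal O_Y=0$, then $\sigma(X)\le\delta(X)-2q(X)$, and $\sigma(X)=\delta(X)$ if and only if $q(X)=0$. If also $R^2\pi_*\mathcal O_Y=0$, then $\sigma(X)=\delta(X)$.*

The hypotheses of part 2 are optimal in the following sense.

**Theorem B.** *Let $X$ be a normal complex variety.*

1. *The map $c$ is injective for every variety étale over $X$ if and only if $\mathcal N=0$ and every variety étale over $X$ satisfies* (T).
2. *Let $x$ be an isolated singular point with $(R^1\pi_*\mathcal O_Y)_x\neq0$. For every $r$ there is a normal projective variety $Z$ with $\sigma(Z)\ge\delta(Z)+r$ whose only singular point is analytically isomorphic to $(X,x)$.*

Example 4.2 satisfies the conditions of B(1) and has $R^1\pi_*\mathcal O_Y\ne0$.

In positive characteristic no analogue of (D) is needed.

**Theorem C.** *Let $X$ be a normal variety in characteristic $p>0$. Assume that* (T) *holds, or that $k=\overline{\mathbb F}_p$. Then the Chern class map*
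$$\big(\operatorname{Cl}(X)/\operatorname{Pic}(X)\big)\otimes\mathbb Q_\ell\longrightarrow V(X)$$
*is injective. In particular,* (T) *alone implies $\sigma(X)\le\delta(X)$.*

Thus, on any normal variety over $\overline{\mathbb F}_p$, a Weil divisor is ℚ-Cartier exactly when its class in $H^2(U)$ extends to $X$.

**Corollary D.**

1. *In characteristic $p$, every normal $\mathbb Q_\ell$-homology manifold (meaning $\mathbb Q_\ell[n]\cong\mathrm{IC}_X$) is ℚ-factorial.*
2. *Let $X$ be a normal complex variety with $R^1\pi_*\mathcal O_Y=R^2\pi_*\mathcal O_Y=0$. Choose a model over $S=\operatorname{Spec}A$, with $A\subset\mathbb C$ a finitely generated ring. After shrinking $S$, every geometric fibre $X_s$ of positive characteristic satisfies $\sigma(X_s)=\delta(X_s)=\sigma(X)$.*

### What is new

Theorem A contains [JS, Theorem 1]. For projective $X$, its statements about ranks can also be derived from the formula of [PP], and [JS, Remark 1.3] gives a criterion for equality. The new content is the removal of properness and quasi-projectivity, the integral injectivity of $c$ with its converse, and the results in characteristic $p$.

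We do not prove a general equality in characteristic $p$ beyond Corollary D. For the cone over a smooth projective variety with $b_1=0$, equality says that its Picard number equals $b_2$, which is a question of Tate-conjecture type.

## 2. Preliminaries

The first lemma holds in every characteristic, with $\mathbb Q_\ell$ in place of $\mathbb Q$. Put $I=\mathrm{IC}_X[-n]$.

**Lemma 2.1.** *We have $\mathcal H^1(I)=R^1j_*\mathbb Q$. If this sheaf vanishes, then $H^m_\Sigma(X,I)=0$ for $m\le3$.*

*Proof.* Stratify $\Sigma$ by smooth strata adapted to $I$. Let $i$ be the inclusion of a stratum of codimension $d\ge2$ in $X$. By self-duality, $\mathcal H^m(i^!I)$ is dual to $\mathcal H^{2d-m}(i^*I)$. By the support condition, it vanishes for $m\le d$.

Hence the complex of sheaves $R\underline\Gamma_\Sigma I$ lies in degrees $\ge3$. The triangle $R\underline\Gamma_\Sigma I\to I\to Rj_*\mathbb Q$ gives the first claim. The only remaining case with $m\le3$ is $(d,m)=(2,3)$, where $\mathcal H^3(i^!I)$ is dual to $\mathcal H^1(i^*I)$. This gives the second claim. ∎

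From here to the end of §4, $k=\mathbb C$. Let $E_i$ be the $\pi$-exceptional prime divisors. We use the negativity lemma [KM98, Lemma 3.39] in this form: an exceptional divisor that has degree zero on all $\pi$-contracted curves is zero. For $L\in\operatorname{Pic}(Y)$, write $D_L=L|_U\in\operatorname{Cl}(X)$.

**Lemma 2.2.** *Let $L\in\operatorname{Pic}(Y)$ and $x\in X$.*

*(a) If $L^{\rm an}$ is trivial on a neighbourhood of $F_x$, then $D_L$ is Cartier at $x$.*

*(b) If $L$ is $\pi$-numerically trivial and $D_L$ is Cartier at $x$, then $L$ is trivial over a Zariski neighbourhood of $x$.*

*Proof.* (a) By relative GAGA and normality, $(\pi_*L)^{\rm an}$ is free of rank one at $x$. By faithful flatness, $\pi_*L$ is invertible near $x$. It extends $L|_U$.

(b) Shrink $X$ so that $L|_U$ is trivial. Then $L\cong\mathcal O_Y(\sum e_iE_i)$, and the negativity lemma gives $e_i=0$. ∎

**Lemma 2.3.** *(a) We have $H^1(Y,\mathbb Z)=H^1(U,\mathbb Z)$.*

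*(b) Condition* (T) *is equivalent to $\Gamma(X,R^1\pi_*\mathbb Q)=0$, and also to $\Gamma(X,R^1\pi_*\mathbb Z)=0$. It implies that $\pi^*$ is bijective on $H^1$ and injective on $H^2$.*

*(c) A class $D\in\operatorname{Cl}(X)$ has $c(D)=0$ if and only if $D=D_L$ for some $L$ with $c_1(L)\in\pi^*H^2(X,\mathbb Z)$.*

*Proof.* Since $Y$ is smooth, there is an exact sequence
$$0\to H^1(Y,\mathbb Z)\to H^1(U,\mathbb Z)\to\bigoplus\mathbb ZE_i\to H^2(Y,\mathbb Z)\to H^2(U,\mathbb Z).\tag{2.1}$$
For (c), extend $D$ to $Y$ and use (2.1) to correct the extension by a combination of the $E_i$. The converse is immediate.

By the negativity lemma, no nonzero combination of the $E_i$ has its class in $\pi^*H^2(X)$. This proves (a). It also shows that $H^2(X)\to H^2(Y)$ and $H^2(X)\to H^2(U)$ have the same kernel.

For $A=\mathbb Z$ or $\mathbb Q$ we have the Leray sequence
$$0\to H^1(X,A)\to H^1(Y,A)\to\Gamma(X,R^1\pi_*A)\to H^2(X,A)\to H^2(Y,A).\tag{2.2}$$
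It gives (b) with rational coefficients. It also shows that $\Gamma(R^1\pi_*\mathbb Z)\otimes\mathbb Q=\Gamma(R^1\pi_*\mathbb Q)$. The stalks $H^1(F_x,\mathbb Z)$ are torsion-free, so the integral statement follows. ∎

**Lemma 2.4.** *Let $F$ be a finite union of fibres $F_x$, and let $\widetilde F$ be the disjoint union of resolutions of its components. The image of $H^i(Y)\to H^i(F)$ is pure of weight $i$, equals the image of $H^i(\overline Y)$, and injects into $H^i(\widetilde F)$.*

*Proof.* The group $H^i(Y)$ has weights $\ge i$, and $W_iH^i(Y)$ is the image of $H^i(\overline Y)$. The group $H^i(F)$ has weights $\le i$, and $W_{i-1}H^i(F)$ is the kernel of the map to $H^i(\widetilde F)$ [De, 3.2.17, 8.2.4, 8.2.5]. Now use strictness. ∎

## 3. Proof of Theorem A

Choose a proper hypercovering $\varepsilon:X_\bullet\to X$ with smooth terms and $X_0=Y$, together with a smooth compactification $\overline X_\bullet$ with normal crossing boundary [De, §§6.2, 8.1]. We may take $\overline Y=\overline X_0$. We have $R\varepsilon_*\mathbb Z=\mathbb Z$ by cohomological descent, and $R\varepsilon_*\mathcal O=\underline\Omega^0_X$ by [DB].

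Line bundles on $X_\bullet$ have been used to realize Hodge-theoretic classes in [BS] and [Ar]. Here we extend a given line bundle from $Y$ to $X_\bullet$, and then descend it locally in the analytic topology. By Lemma 2.2 local descent suffices, so we need no global GAGA on $X$.

**Lemma 3.1.** *In the analytic topology:*

*(a) the sequence $0\to R^1\pi_*\mathbb Z\to R^1\pi_*\mathcal O\to R^1\pi_*\mathcal O^*$ is exact;*

*(b) the exponential map $\mathcal N^{\rm an}=R^1\varepsilon_*\mathcal O\to R^1\varepsilon_*\mathcal O^*$ is an isomorphism;*

*(c) for $\mathcal G=\mathcal O$ or $\mathcal O^*$, the restriction $R^1\varepsilon_*\mathcal G\to R^1\pi_*\mathcal G$ is injective.*

*Proof.* Parts (a) and (b) follow from the exponential sequence. For (a), note that $\pi_*\mathcal O\to\pi_*\mathcal O^*$ is the surjection $\mathcal O_X\to\mathcal O_X^*$. For (b), use $R^1\varepsilon_*\mathbb Z=R^2\varepsilon_*\mathbb Z=0$.

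For (c), consider the spectral sequence $E_1^{a,b}=R^b\varepsilon_{a*}\mathcal G\Rightarrow R^{a+b}\varepsilon_*\mathcal G$. The kernel in question is $E_2^{1,0}$. A local section is represented by a holomorphic function $u$ on $\varepsilon_1^{-1}(W)$, for an open set $W\subset X$. It takes values in $A=\mathbb C$ or $\mathbb C^*$ and satisfies the cocycle condition.

For $x\in W$, the function $u$ is locally constant on the compact fibre $\varepsilon_1^{-1}(x)$. The fibre of $X_\bullet$ over $x$ is a proper hypercovering of a point, so its $H^1$ with constant coefficients $A$ vanishes. Therefore $u|_{\varepsilon_1^{-1}(x)}$ is the coboundary of a locally constant function on $F_x$. Since $F_x$ is connected, this coboundary is trivial. So $u$ is trivial. ∎

We use Deligne–Beilinson cohomology $H^2_{\mathcal D}(T)=H^2_{\mathcal D}(T,\mathbb Z(1))$ of smooth, possibly simplicial, varieties [EV, §§2, 5]. It is contravariant and fits into a natural exact sequence
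$$H^1(T,\mathbb C)/F^1\to H^2_{\mathcal D}(T)\to H^2(T,\mathbb Z)\to H^2(T,\mathbb C)/F^1.\tag{3.1}$$
The middle arrow is $c_1\circ\rho$ for a natural map $\rho:H^2_{\mathcal D}(T)\to H^1(T^{\rm an},\mathcal O^*)$. The map $\rho$ is bijective when $T$ is proper.

**Proposition 3.2.** *Assume* (T). *If $L\in\operatorname{Pic}(Y)$ and $c_1(L)=\pi^*a$ with $a\in H^2(X,\mathbb Z)$, then $L^{\rm an}$ is the restriction of a class in $H^1(X_\bullet^{\rm an},\mathcal O^*)$.*

*Proof.* The algebraic line bundle $L$ extends to $\overline Y$. Hence $L^{\rm an}=\rho(\lambda)$ for some $\lambda\in H^2_{\mathcal D}(Y)$, and $\pi^*a\in F^1$.

By Lemma 2.3(b), $\pi^*$ is injective on $H^2$. Strictness then gives $a\in F^1H^2(X,\mathbb C)$. By (3.1), $a$ lifts to some $\alpha\in H^2_{\mathcal D}(X_\bullet)$.

The difference $\lambda-\alpha|_Y$ comes from $H^1(Y,\mathbb C)/F^1$. Again by Lemma 2.3(b), $H^1(X,\mathbb C)$ surjects onto this group. We may therefore modify $\alpha$ so that $\alpha|_Y=\lambda$. Then $\rho(\alpha)$ restricts to $L^{\rm an}$. ∎

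### Proof of A(1)

Chern classes are Hodge classes, so the image of $c\otimes\mathbb Q$ lies in $\operatorname{Hdg}V(X)$. Conversely, both maps
$$H^2(\overline Y)\to W_2H^2(U)\to W_2V(X)$$
are surjective. The Hodge structure $H^2(\overline Y)$ is polarizable, hence semisimple. So every element of $\operatorname{Hdg}V(X)$ lifts to a rational $(1,1)$-class on $\overline Y$. By the Lefschetz $(1,1)$-theorem, that class comes from a ℚ-divisor.

The map $\operatorname{Pic}(\overline Y)\to\operatorname{Cl}(X)$ is onto, and $\operatorname{NS}(\overline Y)$ is finitely generated. So $\sigma(X)$ is finite if and only if the image $P$ of $\operatorname{Pic}^0(\overline Y)$ in $\operatorname{Cl}(X)/\operatorname{Pic}(X)$ has finite rank.

Suppose $b_1(X)=b_1(U)$. Then $H^1(X,\mathbb C)=H^1(Y,\mathbb C)$. Each element of $\operatorname{Pic}^0(\overline Y)$ is the exponential of a class in $H^1(\overline Y,\mathbb C)$. On $Y$ this class comes from $X$, so it vanishes near each fibre. Lemma 2.2(a) gives $P=0$.

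Suppose $b_1(X)\neq b_1(U)$. By Lemma 2.3(a) and (2.2), the map $H^1(Y)\to H^1(F_x)$ is nonzero for some $x$. By Lemma 2.4, the image of $\operatorname{Pic}^0(\overline Y)\to\operatorname{Pic}^0(\widetilde F_x)$ is a complex torus of positive dimension. By Lemma 2.2(b), $P$ surjects onto this torus. So $P$ has infinite rank. ∎

### Proof of A(2)

Suppose $c(D)=0$, and write $D=D_L$ as in Lemma 2.3(c). By Proposition 3.2, the section of $R^1\pi_*\mathcal O^*$ defined by $L^{\rm an}$ comes from
$$\Gamma(X^{\rm an},R^1\varepsilon_*\mathcal O^*)\cong\Gamma(X^{\rm an},\mathcal N^{\rm an})=0.$$
So $L^{\rm an}$ is trivial near every fibre, and $D$ is Cartier by Lemma 2.2(a). Thus $c$ is injective. The formula for $\sigma(X)$ follows from A(1) and $\dim V(X)=\delta(X)$.

By Lemma 3.1, both $R^1\pi_*\mathbb Q$ and $\mathcal N^{\rm an}$ are subsheaves of $(R^1\pi_*\mathcal O_Y)^{\rm an}$. With Lemma 2.3(b), this proves the last assertion. ∎

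### Proof of A(3)

Part 2 applies, and $R^1\pi_*\mathbb Q=0$. By the decomposition theorem [BBD, 6.2.5], $I$ is a direct summand of $R\pi_*\mathbb Q$. Hence $\mathcal H^1(I)=0$. By Lemma 2.1, $H^2(X,I)\to H^2(U)$ is onto, and therefore so is $H^2(Y)\to H^2(U)$. By (2.1),
$$V(X)=V'/\langle E_i\rangle,\qquad\text{where } V'=H^2(Y)/\pi^*H^2(X).$$

Since $R^1\pi_*\mathbb Q=0$, the Leray spectral sequence embeds $V'$ in $\prod_xH^2(F_x)$. Finitely many fibres suffice, because $V'$ is finite-dimensional. By Lemma 2.4, $V'$ is pure of weight 2, and it is the image of $H^2(\overline Y)$ in $\prod_xH^2(\widetilde F_x)$.

The classes of the $E_i$ have type $(1,1)$. So $V(X)$ is pure of weight 2, with $h^{2,0}=h^{0,2}=q(X)$. Therefore
$$\sigma(X)\le h^{1,1}(V(X))=\delta(X)-2q(X).$$
If $q(X)=0$, then $V(X)$ is of type $(1,1)$, so $\sigma(X)=\delta(X)$.

Finally, suppose $R^2\pi_*\mathcal O_Y=0$. Then $(R^1\pi_*\mathcal O^*)_x\to H^2(F_x,\mathbb Z)$ is onto. So the image of $H^2(F_x)$ in $H^2(\widetilde F_x)$ is spanned by Chern classes of holomorphic line bundles. Hence $q(X)=0$. ∎

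## 4. Proof of Theorem B

For $X'\to X$ étale, a prime denotes base change to $X'$. For $x\in X$, put $Y_\nu=Y\times_X\operatorname{Spec}(\mathcal O_{X,x}/\mathfrak m_x^\nu)$.

**Lemma 4.1.** *Let $\xi$ be a nonzero element of $(R^1\pi_*\mathcal O_Y)^{\rm an}_x$, and let $N\ge1$. There are an étale neighbourhood $(X',x')$ of $x$ and $L_1,\dots,L_N\in\operatorname{Pic}(Y')$ with the following properties.*

*(a) Each $L_i$ is numerically trivial on $F_{x'}$.*

*(b) For some $\nu$, the $L_i$ are linearly independent in $\operatorname{Pic}(Y_\nu)\otimes\mathbb Q$.*

*(c) If $\xi\in\mathcal N^{\rm an}_x$, then $c_1(L_i)\in\pi'^*H^2(X',\mathbb Z)$.*

*Proof.* By the theorem on formal functions, $\xi$ has nonzero image in $H^1(Y_\nu,\mathcal O)$ for some $\nu$. The kernel of $\exp:H^1(Y_\nu,\mathcal O)\to\operatorname{Pic}(Y_\nu)$ is countable. So we can choose $t_1,\dots,t_N\in\mathbb C$ such that the analytic line bundles $\exp(t_i\xi)$, defined near $F_x$, are independent in $\operatorname{Pic}(Y_\nu)\otimes\mathbb Q$.

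Apply GAGA on all the infinitesimal fibres, and then Grothendieck's existence theorem. This gives line bundles on $Y\times_X\operatorname{Spec}\widehat{\mathcal O}_{X,x}$.

Artin's approximation theorem [A69, Theorem 1.12] applies to any functor on $\mathcal O_{X,x}$-algebras that commutes with filtered colimits. It says that an element over the completion agrees modulo $\mathfrak m_x^\nu$ with an element over the henselization. Apply it to $B\mapsto\operatorname{Pic}(Y\times_X\operatorname{Spec}B)$ and descend to an étale neighbourhood. This gives (a) and (b).

If $\xi\in\mathcal N_x^{\rm an}$, then $\exp(t_i\xi)$ comes from a line bundle on $X_\bullet^{\rm an}$ over a neighbourhood of $x$. A line bundle on $X_\bullet$ amounts to a line bundle on $X_0$ with an isomorphism between its two pullbacks to $X_1$, subject to the cocycle condition on $X_2$. These data involve only three proper $X$-schemes, so the same approximation argument applies to them. We obtain $L_i$ extending to $X'_\bullet$. Then $c_1(L_i)$ comes from $H^2(X'_\bullet,\mathbb Z)=H^2(X',\mathbb Z)$. ∎

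### Proof of B(1)

The formation of $\mathcal N$ commutes with étale base change. So the conditions are sufficient by A(2).

Suppose $\mathcal N_x\ne0$. Lemma 4.1 gives $L\in\operatorname{Pic}(Y')$ that is nontrivial on $Y_\nu$ and whose Chern class is pulled back from $X'$. Then $c(D_L)=0$, but $D_L$ is not Cartier by Lemma 2.2(b).

Now suppose (T) fails on a variety étale over $X$, and rename that variety $X$. By Lemma 2.3(b), there are $s\in\Gamma(X,R^1\pi_*\mathbb Z)$ and $x\in X$ with $s_x\ne0$. Choose $m$ such that $s_x$ is not divisible by $m$ in $H^1(F_x,\mathbb Z)$. Identify $\mathbb Z/m$ with $\mu_m$.

By the comparison theorem [SGA4, XVI 4.1], $s\bmod m$ is a section of the *étale* sheaf $R^1\pi_*\mu_m$. On some étale neighbourhood $(X',x')$ of $x$, it is therefore induced by a class $t\in H^1_{\text{ét}}(Y',\mu_m)$. Let $L$ be the associated torsion line bundle. Its analytic germ along $F_{x'}$ is $\exp(2\pi i\,s_x/m)$, which is nontrivial by Lemma 3.1(a). By Lemma 2.2(b), $D_L$ is not Cartier.

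It remains to show that $c(D_L)=0$. Up to sign, $c_1(L)$ is the Bockstein $\beta(t)\in H^2(Y',\mathbb Z)$. Let $H^*(X',Y';A)$ be the relative cohomology of the map $\pi'$, with connecting map $\partial$. Since $\pi'_*A=A$, we have
$$H^2(X',Y';A)=\Gamma(X',R^1\pi'_*A).$$
Thus $\partial t$ is the reduction of the integral class $s$. It follows that $\partial\beta(t)=\pm\beta(\partial t)=0$. So $c_1(L)$ comes from $H^2(X',\mathbb Z)$, and $c$ is not injective for $X'$. ∎

### Proof of B(2)

Take $N\ge r+\dim H^3_{\{x\}}(X)$ and apply Lemma 4.1. Shrink $X'$ so that it is affine and $x'$ is its only singular point. The $L_i$ are then $\pi'$-numerically trivial. By Lemma 2.2(b), no nontrivial integral combination of the $D_{L_i}$ is Cartier at $x'$.

Let $Z$ be a projective compactification of $X'$ that is smooth away from $x'$. Then $\sigma(Z)\ge N$. By excision, $\delta(Z)\le\dim V(Z)\le\dim H^3_{\{x\}}(X)$. ∎

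This is a global counterpart of [PP, Theorem B], which shows that the local analytic class group has infinite rank at such a point.

**Example 4.2.** Let $f,g\in\mathbb C[x,y,z]$ be general cubic forms, and put
$$X=\{sf+tg=0\}\subset\mathbb P^3_{x,y,z,w}\times\mathbb P^1_{s,t}.$$
This normal threefold is singular along $C=\{x=y=z=0\}\cong\mathbb P^1$. Blowing up $C$ gives a resolution. Its exceptional divisor is the rational elliptic surface $\varphi:E\to C$ of the pencil, and it has discrepancy $-1$. So $X$ is log canonical, hence Du Bois [KK], and $\mathcal N=0$.

The sheaf $R^1\pi_*\mathbb Q=R^1\varphi_*\mathbb Q$ has no sections supported at points, because the singular fibres are nodal cubics. Its generic monodromy group has finite index in $\mathrm{SL}_2(\mathbb Z)$. Hence it has no nonzero section on any variety étale over $X$. So the conditions of B(1) hold. However,
$$R^1\pi_*\mathcal O_Y=\bigoplus_{d\ge0}R^1\varphi_*\mathcal O_E(d)=\mathcal O_C(-1)\neq0,$$
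where $\mathcal O_E(1)$ is pulled back from $\mathbb P^2$. Thus [JS, Theorem 1] does not apply.

Here $U$ is the total space of a line bundle on $E$, so $H^2(U)\cong\mathbb Q(-1)^{10}$. The Lefschetz hyperplane theorem gives $b_2(X)=2$. Theorem A(2) gives $\sigma(X)=\delta(X)=8$.

**Example 4.3.** The singularity $x^2+y^3+z^7=0$ is not rational, and its link is a homology sphere. Theorem B(2) gives a complex projective surface that satisfies (T) and has $\delta=0<\sigma$. So Theorem C and Corollary D(1) fail in characteristic zero.

## 5. Positive characteristic

We use the following theorem of Cascini and Tanaka [CT, Theorem 1.1].

> Let $f:Y\to S$ be a projective morphism of noetherian $\mathbb F_p$-schemes. If a line bundle on $Y$ is semiample on the fibre over every point of $S$, closed or not, then it is $f$-semiample.

To verify its hypothesis we work over a finitely generated field, where Chern classes detect line bundles up to torsion.

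**Lemma 5.1.** *Let $F$ be a projective scheme over a field $K$ that is finitely generated over $\mathbb F_p$. Then $\operatorname{Pic}(F)/\mathrm{torsion}$ is a free abelian group.*

*Proof.* Call an abelian group $M$ *almost free* if $NM$ is free for some $N\ge1$. Then $M/\mathrm{torsion}\cong NM$ is free.

Subgroups of almost free groups are almost free. So are extensions. Indeed, suppose $0\to M'\to M\to M''\to0$ is exact, with $NM'$ and $NM''$ free. Then $NM$ lies in the preimage of $NM''$, which is isomorphic to $M'\oplus NM''$. Hence $N^2M$ is free.

We may replace $K$ by a finite extension, since the kernel of pullback on $\operatorname{Pic}$ is torsion. The group $\operatorname{Pic}(F)$ embeds in $P(K)$, where $P$ is the Picard scheme of $F$. The quotient $P(K)/P^0(K)$ is finitely generated [SGA6, XIII 5.1].

After a finite extension, $P^0_{\rm red}$ is a smooth group that is an iterated extension of copies of $\mathbb G_a$, copies of $\mathbb G_m$, and an abelian variety. The $K$-points of each piece form an almost free group:

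* $\mathbb G_a(K)$ is killed by $p$.
* $K^*$ maps with finite kernel to the divisor group of a normal projective model of $K$ over $\mathbb F_p$.
* The $K$-points of an abelian variety form a finitely generated group, by the Lang–Néron theorem.

So $\operatorname{Pic}(F)$ is almost free. ∎

### Proof of Theorem C

Let $\xi\in\operatorname{Cl}(X)\otimes\mathbb Q_\ell$ map to zero in $V(X)$. We must show that $\xi\in\operatorname{Pic}(X)\otimes\mathbb Q_\ell$. After multiplying by a power of $\ell$, we may assume that $\xi\in\operatorname{Cl}(X)\otimes\mathbb Z_\ell$ and that its class in $H^3_\Sigma(X,\mathbb Z_\ell(1))$ is zero.

By [dJ, Theorem 4.1], there is a projective, surjective, generically finite morphism $f:Y\to X$ from a smooth variety. Choose a finitely generated subfield $k_0\subset k$ over which $X$, $Y$, $f$ and the finitely many divisors occurring in $\xi$ are defined. A subscript $0$ now denotes the model over $k_0$. We regard $\xi$ as an element of $\operatorname{Cl}(X_0)\otimes\mathbb Z_\ell$.

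Let $G$ be the absolute Galois group of $k_0$, and put $\Lambda_m=\mu_{\ell^m}$. For a $k_0$-scheme $T$, the Kummer sequence gives a map
$$\kappa_m:\operatorname{Pic}(T)\otimes\mathbb Z_\ell\to H^2(T,\Lambda_m)$$
whose kernel consists of the multiples of $\ell^m$.

**Step 1. One integer $N\geq1$ kills $H^1(G,H^2_\Sigma(X,\Lambda_m))$ for all $m$.**

Put $M=H^2_\Sigma(X,\mathbb Z_\ell(1))$, a finitely generated $\mathbb Z_\ell$-module. In the exact sequence
$$0\to M/\ell^m\to H^2_\Sigma(X,\Lambda_m)\to H^3_\Sigma(X,\mathbb Z_\ell(1))[\ell^m]\to0,$$
the last group has bounded order. If (T) holds, then $M$ is finite and the claim follows.

Suppose instead that $k=\overline{\mathbb F}_p$, so that $k_0$ is finite. Then $H^1(G,M/\ell^m)$ is a quotient of $M/(\mathrm{Frob}-1)M$. It suffices to show that $1$ is not a Frobenius eigenvalue on $M\otimes\mathbb Q$.

By normality and Lemma 2.1,
$$M\otimes\mathbb Q=\Gamma(X,R^1j_*\mathbb Q_\ell(1))=\Gamma(X,\mathcal H^1(I)(1)).$$
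The complex $I$ is pure of weight $0$ [BBD, 5.3.2]. So the stalks of $\mathcal H^1(I)(1)$ at closed points have weights $\le-1$. The space of global sections embeds in a finite sum of such stalks. This proves the claim.

**Step 2. After replacing $\xi$ by $N\xi$, there is $\lambda\in\operatorname{Pic}(Y_0)\otimes\mathbb Z_\ell$ with**
$$f_*\lambda=\deg(f)\,\xi,\qquad\kappa_m(\lambda)\in f^*H^2(X_0,\Lambda_m)\quad\text{for all }m.\tag{5.1}$$

Normality gives $H^i_\Sigma(X,\Lambda_m)=0$ for $i\le1$. By the Hochschild–Serre spectral sequence, the kernel of
$$H^3_{\Sigma_0}(X_0,\Lambda_m)\to H^3_\Sigma(X,\Lambda_m)$$
is $H^1(G,H^2_\Sigma(X,\Lambda_m))$. The boundary of $\kappa_m(\xi)\in H^2(U_0,\Lambda_m)$ lies in this kernel. So, after replacing $\xi$ by $N\xi$, the class $\kappa_m(\xi)$ extends to $X_0$ for every $m$.

Put $W_0=f^{-1}(U_0)$, and extend $f^*\xi$ from $W_0$ to some $\eta\in\operatorname{Pic}(Y_0)\otimes\mathbb Z_\ell$. Let $E_1,\dots,E_r$ be the prime divisors of $Y_0$ outside $W_0$. The kernel of $H^2(Y_0,\Lambda_m)\to H^2(W_0,\Lambda_m)$ is generated by the $\kappa_m(E_i)$. This follows from the Kummer sequence and the injectivity of $\operatorname{Br}(Y_0)\to\operatorname{Br}(W_0)$.

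Therefore the sets
$$C_m=\Big\{e\in\mathbb Z_\ell^r:\ \kappa_m\big(\eta+\textstyle\sum e_iE_i\big)\in f^*H^2(X_0,\Lambda_m)\Big\}$$
are nonempty. They are closed and decrease with $m$, so by compactness they have a common point $e$. Put $\lambda=\eta+\sum e_iE_i$. The first equality in (5.1) can be checked on $U_0$, where it is the projection formula.

**Step 3. For every point $z\in X_0$, with scheme-theoretic fibre $F=f^{-1}(z)$, we have $\lambda|_F=0$ in $\operatorname{Pic}(F)\otimes\mathbb Q_\ell$.**

Choose a finite extension $K$ of the residue field of $z$ such that $F_K$ has a $K$-point. By (5.1), $\kappa_m(\lambda|_{F_K})$ is the pullback of a class $b_m\in H^2(K,\Lambda_m)$. Restricting to the $K$-point gives $b_m=0$, because $\operatorname{Pic}(\operatorname{Spec}K)=0$.

Thus $\lambda|_{F_K}$ is divisible by every power of $\ell$. By Lemma 5.1, $(\operatorname{Pic}(F_K)/\mathrm{torsion})\otimes\mathbb Z_\ell$ is a free $\mathbb Z_\ell$-module, so the image of $\lambda$ in it is zero. Taking the norm from $F_K$ to $F$ proves the claim.

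**Step 4. Descent.**

In $\operatorname{Pic}(Y_0)\otimes\mathbb Q_\ell$, write $\lambda=\sum L_a\otimes v_a$, with $L_a\in\operatorname{Pic}(Y_0)$ and with the $v_a\in\mathbb Q_\ell$ linearly independent over $\mathbb Q$. By Step 3, each $L_a$ is torsion on every fibre of $f$. By the theorem of Cascini and Tanaka, $L_a$ is $f$-semiample.

Let $Y_0\xrightarrow{g}Z_0\xrightarrow{h}X_0$ be the Stein factorization. Here $g$ is birational and $h$ is finite. The morphism over $X_0$ defined by a suitable power $L_a^{\otimes d}$ contracts every connected component of every fibre of $f$. So it factors through $g$, and $L_a^{\otimes d}\cong g^*M_a$ for some $M_a\in\operatorname{Pic}(Z_0)$. Hence $d\,f_*L_a=h_*M_a$ in $\operatorname{Cl}(X_0)$.

The class $h_*M_a$ is Cartier. Indeed, $M_a$ is trivial Zariski-locally over $X_0$, because semilocal rings have trivial Picard group. The pushforward of a principal divisor is the divisor of the norm.

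It follows that $\deg(f)\,\xi=f_*\lambda$ lies in $\operatorname{Pic}(X_0)\otimes\mathbb Q_\ell$. This proves injectivity. Under (T), it gives $\sigma(X)\le\dim V(X)=\delta(X)$. ∎

### Proof of Corollary D

(1) Here $I=\mathbb Q_\ell$, so Lemma 2.1 gives $H^2_\Sigma(X)=H^3_\Sigma(X)=0$. Thus (T) holds and $V(X)=0$. Apply Theorem C.

(2) By Theorem A, $X$ satisfies (T), and $\sigma(X)=\delta(X)=:d$. Moreover, there are line bundles $L_1,\dots,L_d$ on $U$ whose classes form a basis of $V(X)$.

Shrink $S$ so that $\ell$ is invertible and the model $\mathcal X\to S$ is flat, with normal integral geometric fibres. Shrink further so that the $L_i$ extend to the relative smooth locus $\mathcal U$.

By generic base change [SGA4½, Th. finitude, 1.9], we may also assume that the higher direct images of $\mathbb Z/\ell$ from $\mathcal X$ and from $\mathcal U$ to $S$ are locally constant and commute with base change. By dévissage, the same holds for every $\mu_{\ell^m}$.

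Consequently the maps $H^i(X_s,\mathbb Q_\ell(1))\to H^i(U_s,\mathbb Q_\ell(1))$ are the stalks of morphisms of lisse sheaves on the connected scheme $S$. So every $X_s$ satisfies (T) and has $\delta(X_s)=d$.

The classes $c_1(L_i)$ are sections of the lisse sheaf with stalks $V(X_s)$. They form a basis at the generic point, hence at every point. This gives $\sigma(X_s)\ge d$. Theorem C gives $\sigma(X_s)\le d$. ∎
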